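\documentclass[aps,pre,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Self-organized random walks with a noisy discharge:\\
Branching without a threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the energy activation model of Manna and Stella an unstable site hands a
fraction $\alpha$ of its energy to one random neighbour. Simulations have
indicated that avalanches stay linear until the width $w$ of the distribution
of $\alpha$ reaches a positive value, and that transport is anomalous at the
onset of branching. We prove that no linear phase exists for $w>0$: the mean
number of branches diverges with the system size $L$. In a smooth background
an avalanche remains a simple walk for $\exp[\Theta(w^{-3})]$ steps, which
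gives an apparent threshold of order $(\ln L)^{-1/3}$. The mean number of
relaxations per input is of order $L^2$ for every $w$.
\end{abstract}

\pacs{05.65.+b, 05.40.Fb, 05.70.Ln}
\maketitle

A cascade of relaxations can advance as a single thread, or as many threads
that are active together. The two cases are told apart by the ratio of the
number of events to the duration of the cascade. In systems with
Self-Organized Criticality (SOC) \cite{btw} this ratio is usually found to grow
with the size of the system. It is natural to ask whether single-threaded
avalanches can form a stable phase of their own.

Sandpiles are the standard setting for such questions. For the deterministic
sandpile, the mean number of topplings is given by a lattice Green function
\cite{dhar}. For stochastic models, such as the two-state sandpile
\cite{manna}, most exponents are known only from simulations. Recent rigorous
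progress concerns particle systems in which the order of the topplings is
immaterial \cite{cft,hjjm}. This property is lost when a site discharges a
fraction of a continuous energy, as in Zhang's model \cite{zhang}, whose steady
state has been analysed mainly in one dimension \cite{fey,sadhu}.

Manna and Stella \cite{ms} introduced a continuous model with both kinds of
avalanches. Its discharge ratio is drawn from a window of width $w$ around
$1/2$. At $w=0$ they showed that, for small enough inputs, the avalanches are
P\'olya walks. At $w=1$ they measured exponents close to those of the two-state
sandpile. From simulations and an estimate made in a uniform background, they
concluded that linear behaviour persists in a neighbourhood of $w=0$, and that
the branched regime begins at a threshold $w_c$, about $0.125$ for input energy
$1/8$. At $w_c$ they reported a mean avalanche size growing as $L^{2.75}$, and
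interpreted it as anomalous diffusion. We know of no later analytical
treatment of this threshold.

In this paper we show that (i) the number of branches diverges for every
$w>0$, (ii) the linear behaviour at small $w$ is a crossover, whose length
scale is exponential in $w^{-3}$, and (iii) the transport of energy is normal
for all $w$. The derivations use no scaling assumptions or numerical input.

The model is defined on an $L\times L$ box $\Lambda$ of the square lattice. Site
$x$ has energy $\epsilon(x)\ge0$. It is active if $\epsilon(x)>1$ and stable
otherwise. In one time step all active sites relax in parallel. Each draws
independently a ratio $\alpha$, uniform in $[(1-w)/2,(1+w)/2]$ with
$0\le w\le1$, and one of its four neighbours, to which it sends
$\alpha\epsilon(x)$. Energy sent out of $\Lambda$ is lost. When all sites are
stable, a fixed amount $\delta>0$ is added at a uniformly chosen site. The size
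$s$ of the resulting avalanche is its number of relaxations, and its life-time
$t$ is its number of steps.

Averages are taken per input, with $s=t=0$ if nothing is activated. Precisely,
$\av{X}$ is the limit of $N^{-1}\sum_{i\le N}\E X_i$ over the first $N$ inputs,
from any stable initial state and along any subsequence on which the limits
exist. This covers every steady state, so uniqueness is not needed. We write
$C,c$ for positive absolute constants. We denote by $T(x)$ the mean exit time
from $\Lambda$ of a P\'olya walk started at $x$, and by $\bar T$ its average
over $x$, which is of order $L^2$.

Our main result concerns the branch number $\av{s}/\av{t}$ of Ref.~\cite{ms},
which is the same whether or not empty avalanches are counted. \emph{For each
$\delta$ there is an $L_0$ such that, for $L\ge L_0$,}
\begin{equation}
\frac{\av{s}}{\av{t}}\ \ge\ \frac17\,(\ln L)^{1/300}
\qquad\text{whenever}\qquad w\ge(\ln L)^{-1/300}.
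\label{main}
\end{equation}
We first find the life-time of a linear avalanche, Eqs.~(\ref{long}) and
(\ref{short}), and then the mean size, Eq.~(\ref{size}). The tools developed
for these two problems are then combined to prove Eq.~(\ref{main}).

\medskip

We begin with the linear regime. Call a relaxation \emph{regular} if it leaves
its own site stable and activates the receiving site. An avalanche is a P\'olya
walk as long as its relaxations are regular. Let $\sigma$ be the number of
relaxations up to and including the first one that is not regular. The
avalanche is \emph{linear} if that relaxation discharges out of $\Lambda$ and
leaves its site stable.

\emph{Let $0<\eta<1/4$ and $0<w\le\eta/2$, and let all initial energies lie in
$I=[\frac12+\eta,1-\eta]$. Then}
\begin{equation}
\Prob(\text{one of the first $N$ inputs starts a nonlinear avalanche})
\le 2N\bar T\,e^{-c\eta^3/w^3}.
\label{long}
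\end{equation}
\emph{This holds for $N=1$ if $\delta\le1-\eta$, and for every $N$ if
$\delta\in I$.}

The power $3$ comes from a property of repeated averaging. Start from any
probability vector, and repeatedly replace two of its entries by their mean,
choosing the pairs in any way. Let $d_j$ be the difference of the two entries
just before the $j$-th operation. Then for every $\lambda>0$,
\begin{equation}
\sum_j\min\left(|d_j|,\ d_j^2/\lambda\right)\le10\,\lambda^{-1/2}.
\label{avg}
\end{equation}
To see this, put $h=\sqrt\lambda$ and consider first the operations in which
both entries are at most $2h$. Let $\phi(p)=p^2$ for $p\le2h$ and
$\phi(p)=4hp-4h^2$ otherwise. The sum of $\phi$ over the entries lies in
$[0,4h]$ and, by convexity, never increases. Each of these operations lowers it
by $d_j^2/2$. Together they contribute at most $8h/\lambda=8/h$ to
Eq.~(\ref{avg}).

In each remaining operation the mean $\mu$ of the pair exceeds $h$. Let $S_i$ be
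the sum of the $i$ largest entries, padded with zeros if necessary. No $S_i$
increases under averaging. Suppose that exactly $i-1$ entries exceed $\mu$ after
the operation. Then $i<1/h$, and the new $S_i$ is the sum of those entries and
$\mu$. The old $S_i$ was at least the sum of the same entries and
$\mu+|d_j|/2$. Thus $\sum_{i\le1/h}S_i$, which lies in $[0,1/h]$, drops by at
least $|d_j|/2$. These operations contribute at most $2/h$, and
Eq.~(\ref{avg}) follows.

Now consider a free process, in which every input launches a P\'olya walk that
relaxes at each step, regardless of thresholds, until it leaves $\Lambda$. (If
$\delta\notin I$, so that $N=1$, we keep only input sites that are really
activated.) Store the energy in transit in a separate cell, one for each input,
with initial content $\delta$. Number the steps of all the walks consecutively.
Step $j$ pools the transit cell and the current site into an amount $a_j$. It
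puts $(\frac12+\xi_j)a_j$ in the transit cell and $(\frac12-\xi_j)a_j$ on the
site. We condition on the paths. The $\xi_j$ remain independent and uniform in
$[-w/2,w/2]$.

Let $\bar a_j$ be the pools obtained when all $\xi_j$ vanish, so that each step
is a pair averaging. Then $1<a_1=\bar a_1\le2-2\eta$, and
\begin{equation}
1+\eta/2\le\bar a_j\le2-2\eta\qquad(j\ge2).
\end{equation}
The upper bound holds because no cell exceeds $1-\eta$. If $\delta\in I$, all
cells stay in $I$, which gives the lower bound. Otherwise the first step leaves
two cells above $1/2$, and the second averages one of them with a new site, so
that $\bar a_2\ge1+\eta$. After that, any two cells sum to at least $1+\eta/2$,
and averaging preserves this property.

If $|a_j-\bar a_j|<\eta/4$ for all $j$, then every pool exceeds $1$, and every
relaxing site retains at most $(1+w)(2-\eta)/2\le1$. The free process is then
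the true one, and all its avalanches are linear. By linearity,
\begin{equation}
a_n-\bar a_n=2\sum_{j<n}d_j\,\xi_j\,a_j .
\label{dual}
\end{equation}
Here we start from the vector with weight $1/2$ on each of the two cells of
step $n$, and apply the averagings $n-1,n-2,\dots,1$ in this order. The
coefficient $d_j$ is the weight of the transit cell minus that of the site, just
before averaging $j$. The $d_j$ depend only on the paths and obey
Eq.~(\ref{avg}).

If $n$ is the first step with $|a_n-\bar a_n|\ge\eta/4$, we may replace $a_j$ by
$\min(a_j,2)$ in the sum in Eq.~(\ref{dual}). Its terms are then martingale
differences bounded by $2w|d_j|$. A centred variable with $|X|\le b$ satisfies
$\E e^{X}\le\cosh b\le e^{\min(b,b^2)}$. We apply this to the terms divided by
$2w\lambda$. By Eq.~(\ref{avg}) and Markov's inequality, the probability that
the first such deviation occurs at step $n$ is at most
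\begin{equation}
2\exp\left(-\frac{\eta}{8w\lambda}+10\lambda^{-3/2}\right)
=2e^{-c\eta^3/w^3}\qquad\text{for}\quad\lambda^{-1/2}=\frac{\eta}{160w}.
\label{step}
\end{equation}
The mean number of steps is at most $N\bar T$, and this proves
Eq.~(\ref{long}).

The power $3$ cannot be improved. \emph{For every $w>0$, every $\delta$ and $L$,
every stable configuration and every input site,}
\begin{equation}
\E\,\sigma\le e^{C/w^3}.
\label{short}
\end{equation}
The reason is that a walk which retraces its steps can pump energy along its
own track. The positive lower estimate for $w_c$ in Ref.~\cite{ms} takes the
background to be uniform, and so does not include this effect.

We state the pumping bound in a general form, since it is needed twice. Let
sites $1,\dots,k$ carry nonnegative amounts with total $S$, and let
$0<\kappa\le1$. A walker makes $m=\lceil6k/\kappa\rceil$ round trips
$1\to k\to1$. At each step it moves a fraction of the amount at its site to the
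next site. The fraction is at most $(1-\kappa)/2$ on forward steps and at least
$(1+\kappa)/2$ on backward steps. \emph{If all amounts are at most $B$ at the
start of every step, then}
\begin{equation}
S\le4B/\kappa .
\label{pump}
\end{equation}
For $x<k$, let $Y_x$ be the amount at $x$ just before the forward step from $x$,
summed over the trips. Let $F^+_x$ and $F^-_x$ be the totals carried forward and
backward across the bond $(x,x+1)$. Conservation gives $|F^+_x-F^-_x|\le S$. For
$1<x<k$, the amounts at $x$ just before the backward steps from $x$ sum to
$Y_x-F^+_x+F^-_x\ge Y_x-S$. Therefore
\begin{equation}
\frac{1-\kappa}{2}\,Y_{x-1}\ge F^+_{x-1}\ge F^-_{x-1}-S
\ge\frac{1+\kappa}{2}\,(Y_x-S)-S .
\end{equation}
This gives $Y_x\le(1-\kappa)Y_{x-1}+3S$. Since $Y_1\le mB$, we obtain
$\sum_xY_x\le(mB+3kS)/\kappa$. On the other hand, whatever lies on a site $x<k$
at the start of a trip is still there when the walker arrives, so
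$\sum_xY_x\ge m(S-B)$. Hence $S-B\le B/\kappa+S/2$, which implies
Eq.~(\ref{pump}).

From now on $\kappa=w/4$, and the forward and backward fractions are taken from
\begin{equation}
W_{\rm f}=\left[\tfrac12-\tfrac w4,\ \tfrac12-\tfrac w8\right],\qquad
W_{\rm b}=\left[\tfrac12+\tfrac w8,\ \tfrac12+\tfrac w4\right].
\end{equation}
Both intervals lie in $[1/4,3/4]$. Put $k=\lceil64/\kappa\rceil$ and
$n_0=2(k-1)m\le C/w^3$. Suppose that an avalanche has been regular so far. With
probability $32^{-n_0}$, its next $n_0$ random choices prescribe $m$ round trips
along a straight segment of $k$ sites, with $\alpha\in W_{\rm f}$ forward and
$\alpha\in W_{\rm b}$ backward.

These relaxations cannot all be regular. If they were, each relaxing site would
have energy at most $4$, since it keeps at least a quarter and becomes stable.
After one trip every site of the segment would hold more than $1/4$. Then
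$S>k/4\ge16/\kappa$, contradicting Eq.~(\ref{pump}) with $B=4$. Thus
$\Prob(\sigma>jn_0)\le(1-32^{-n_0})^j$, and Eq.~(\ref{short}) follows.

At most $4L$ sites lie at any given distance $r$ from the exterior, and a linear
avalanche from such a site needs $\sigma\ge r$. Summing the last tail bound over
$r$, we find that in any state an input starts a linear avalanche with
probability at most $4e^{C/w^3}/L$. Together with Eq.~(\ref{long}), this places
the crossover at
\begin{equation}
w_\times(L)\asymp(\ln L)^{-1/3}.
\label{cross}
\end{equation}
For example, fix $1/2<\delta<1$ and start from $\epsilon\equiv\delta$, which is
stationary at $w=0$. If $w^3\ln L$ is below a small constant depending on
$\delta$, the first $L^{10}$ avalanches are all linear with probability tending
to one. If it is above a large constant, each is linear with probability at most
$4L^{-1/2}$.

These arguments have relatives in the literature. Linear redistribution of
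energy underlies the analysis of the one-dimensional Zhang model
\cite{fey,sadhu}. Running the averagings backwards, as in Eq.~(\ref{dual}), is
the usual duality for averaging processes \cite{aldous,haggstrom}. Sums of
powers of the differences in such processes have been bounded by Chazelle, with
potentials built from the ordered entries \cite{chazelle}. The separate
treatment of large and small coefficients in a random sum follows
Montgomery-Smith \cite{smith}. A similar cubic cost of moving mass by balanced
local moves appears in the maximum overhang problem \cite{overhang}.

\medskip

We turn next to transport, for arbitrary $w$. Let $P$ be the transition matrix
of the P\'olya walk killed outside $\Lambda$, and let $G=(1-P)^{-1}$, so that
$T=G\mathbf 1$. The entries of $G$ are at most $C\ln L$ \cite{lawler}. Write
$(f,g)=\sum_xf(x)g(x)$. Put $a(x)=\epsilon(x)$ on active sites and $a(x)=0$
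elsewhere, and call $A=\sum_xa(x)$ the activity. The number of active sites is
at most $A$. Let $J$ and $J_2$ be the sums of $A$ and of $(a,a)$ over the steps
of an avalanche.

Given the present configuration, the mean change in one step is
\begin{equation}
\E\,\Delta\epsilon=-\tfrac12(1-P)a .
\label{drift}
\end{equation}
Hence the nonnegative quantity $(T,\epsilon)$ decreases on average by $A/2$ per
step. In particular $\E J$ is finite and avalanches end almost surely. An input
raises $(T,\epsilon)$ by $\delta\bar T$ on average, and $(T,\epsilon)$ is bounded
on stable configurations. Therefore
\begin{equation}
\av{J}=2\delta\bar T .
\label{first}
\end{equation}
This is Dhar's conservation argument \cite{dhar}, and it bounds $\av{s}$ from
above.

For a lower bound we must exclude that the energy is carried by a few very large
discharges. Consider $Q=(\epsilon,G\epsilon)$. A relaxation from $x$ to $y$ adds
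$\alpha a(x)(e_y-e_x)$ to $\epsilon$, where $e_y$ is the unit vector at $y$, or
zero if $y\notin\Lambda$. Different relaxations in a step are independent, so
\begin{equation}
\E\,\Delta Q=-(a,a)-\tfrac14(a,Pa)
+\left(\tfrac14+\tfrac{w^2}{12}\right)\sum_xR(x)\,a(x)^2 .
\end{equation}
The three terms come from the part linear in $\Delta\epsilon$, from pairs of
distinct relaxations, and from single relaxations. Here $R(x)$ is the average of
$(e_y-e_x,G(e_y-e_x))$ over the four neighbours $y$. That quantity is four times
the resistance between $x$ and $y$ in a lattice of unit resistors with the
exterior of $\Lambda$ shorted. Shorting cannot raise a resistance, and the value
for neighbours in the infinite lattice is $1/2$ \cite{lyons}. Thus $R\le2$, and
$\E\,\Delta Q\le-(3-w^2)(a,a)/6$.

An input to a stable configuration raises $Q$ on average by at most
$2\delta\bar T+C\delta^2\ln L$. The same balance as before gives
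$(3-w^2)\av{J_2}/6\le2\delta\bar T+C\delta^2\ln L$. Now $s\le J$, and
$\av{J}^2\le\av{s}\av{J_2}$ by the Cauchy--Schwarz inequality. \emph{It follows
that for all $0\le w\le1$,}
\begin{equation}
\frac{1-w^2/3}{1+C\delta L^{-2}\ln L}\ \le\ \frac{\av{s}}{\delta\bar T}\ \le\ 2 .
\label{size}
\end{equation}
Both constants are sharp at $w=0$, where the state $\epsilon\equiv\delta$ has
$\av{s}=\bar T$ for $1/2<\delta\le1$.

Thus changing $w$ alters the number of relaxations per input by at most a factor
$3+o(1)$, and a growth as $L^{2.75}$ is impossible. If only nonempty avalanches
are counted, the mean size is $\av{s}/q$, where $q$ is the probability that an
input activates its site. An exponent above $2$ in that convention measures a
decrease of $q$ with $L$. It does not indicate anomalous transport.

\medskip

We now come to the branch number. Equation~(\ref{short}) is not enough here,
because a few walkers might split and die at balanced rates and so survive for a
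time of order $L^2$. Nor can a few walkers always be stopped by a rare
fluctuation, since a nearly full background has no room for their energy. We
show that weak activity either grows on average or can be extinguished at a cost
independent of $L$.

Let $M\ge1/w$ be an integer larger than a sufficiently large absolute constant,
and put $\tau=2M^{30}$. Subscripts will denote time steps. \emph{If a
configuration satisfies}
\begin{equation}
0<A_0\le M\qquad\text{and}\qquad\E\sum_{n<\tau}A_n\le M\tau ,
\label{weak}
\end{equation}
\emph{then, starting from it,}
\begin{equation}
\Prob(\text{all sites are stable within $M^{132}$ steps})\ge e^{-M^{270}} .
\label{die}
\end{equation}

Let us first deduce Eq.~(\ref{main}). An avalanche has at most $J/M$ steps with
$A>M$. Next consider the steps at which the second condition in
Eq.~(\ref{weak}) fails. Each is followed by a window of $\tau$ steps with
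conditional mean total activity above $M\tau$. Every step lies in at most $\tau$
such windows, so the mean number of these steps is at most $\E J/M$. All other
steps satisfy Eq.~(\ref{weak}). Cover them by successive disjoint windows of
length $M^{132}$, each starting at such a step. By Eq.~(\ref{die}), each window
is the last with conditional probability at least $e^{-M^{270}}$. With
Eq.~(\ref{first}) we obtain
\begin{equation}
\av{t}\le\frac{4\delta\bar T}{M}+M^{132}e^{M^{270}} .
\end{equation}
Take $M=\lceil(\ln L)^{1/300}\rceil$. For large $L$ the last term is below $L$
and is negligible. Equation~(\ref{size}) gives
$\av{s}\ge(2/3-o(1))\delta\bar T$. Hence $\av{s}/\av{t}\ge(1/6-o(1))M$, which
proves Eq.~(\ref{main}).

It remains to establish Eq.~(\ref{die}). Tile the infinite lattice with
$2\times2$ blocks, and keep those that contain a site within sup-norm distance
$\tau$ of an initially active site. Their union has at most $M$ connected
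components. Let $U$ be one of them. Its number of sites $V$ obeys
$\tau^2\le V\le M(2\tau+2)^2\le M^{62}$. Activity moves at most one bond per
step, so the components evolve separately during the first $\tau$ steps.

There is a cycle of lattice bonds that visits every site of $U$ once, as in
spanning-tree coverage \cite{gabriely}. To construct it, start with the
four-cycles of the blocks and take a spanning tree of the blocks. For each tree
edge, replace the two facing sides by the two bonds joining them. Each
replacement merges two cycles. We fix an orientation of the final cycle.

Attach an independent ratio and direction to each site and time. We shall show
that, with probability at least $\exp(-CM^{268})$, the component $U$ on its own
becomes stable within $CM^{131}$ steps and sends nothing into
$\Lambda\setminus U$. For different components these events depend on disjoint
sets of variables. Multiplying their probabilities then gives Eq.~(\ref{die}).
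There are three cases.

\emph{The first case is that $U$ is not contained in $\Lambda$.} Let every active
site discharge to its successor on the cycle, with $|\alpha-1/2|\le w/4$. This
costs a factor $1/8$ in probability per relaxation. The exterior sites cut the
cycle into directed paths, each ending in a sink. The total energy is at most
$V+M$, and a relaxing site keeps at most $3/4$ of its energy. Once all its
predecessors on the path are stable, a site therefore becomes permanently stable
within $C\ln M$ steps. So $CV\ln M$ steps and $CV^2\ln M$ relaxations suffice,
which is within the stated bounds.

For $U\subset\Lambda$ define the deficit $D=\sum_{x\in U}[1-\epsilon(x)]$. It is
conserved while the discharges stay in $U$. In the rest of the argument $A_n$
denotes the activity in $U$, which also satisfies Eq.~(\ref{weak}).

\emph{The second case is $U\subset\Lambda$ and $D\le M^8$.} We show that the
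unconstrained dynamics stops within $\tau$ steps with probability at least
$1/2$. The idea is that surviving activity would visit many sites, and would
leave more empty room on them than the deficit allows. The total empty room is
\begin{equation}
H_n=\sum_{x\in U}[1-\epsilon_n(x)]_+\le M^8+A_n .
\end{equation}
By Eq.~(\ref{weak}) there is a fixed time $n_*\in[\tau/2,\tau)$ with
$\E A_{n_*}\le2M$, and hence $\E H_{n_*}\le2M^8$.

Let $\rho$ be the number of sites that relax before time $n_*$, and put
$\theta=M^{-12}$. At time $n_*$ at most $A_{n_*}$ of them are active, and at most
$H_{n_*}/\theta$ have energy below $1-\theta$. Each of the others was put into
$[1-\theta,1]$ by the last step in which it gave or received energy. Step $n$
involves at most $2A_n$ sites. Consider one of them, and condition on the past,
on the directions, and on all ratios except one that affects this site. Its new
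energy is then uniform on an interval of length at least $w$. It falls in
$[1-\theta,1]$ with probability at most $\theta/w$. Consequently
\begin{equation}
\E\rho\le2M+\frac{2M^8}{\theta}+\frac{2\theta M\tau}{w}\le7M^{20}.
\label{range}
\end{equation}

Next we bound repeated relaxations of the same site. Let $G_U$ be the Green
function of the walk killed outside $U$. Since $U$ fits in a square of side $V$,
its entries are at most $g=C\ln M$. Let $\E_n$ denote expectation given the
history up to time $n$. Equation~(\ref{drift}), restricted to $U$, gives
\begin{equation}
\E_n\sum_{j=n}^{n_*-1}a_j(x)
=2\sum_{y\in U}G_U(x,y)\,\E_n[\epsilon_n(y)-\epsilon_{n_*}(y)]
\le2g\,(A_n+\E_nH_{n_*}).
\label{return}
\end{equation}
Here we used
$\epsilon_n-\epsilon_{n_*}\le[\epsilon_n-1]_++[1-\epsilon_{n_*}]_+$.

Let $\nu(x)$ count the times $n<n_*$ at which $x$ is active and $A_n\le8M$. Then
$\nu(x)^2$ is at most twice the sum, over these times $n$, of
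$\sum_{j=n}^{n_*-1}a_j(x)$. At such a time at most $8M$ sites are active, so
Eq.~(\ref{return}) yields
\begin{equation}
\E\sum_x\nu(x)^2\le2\tau\cdot8M\cdot2g\,(8M+2M^8)\le CM^{39}\ln M .
\end{equation}
The function $\nu$ is nonzero on at most $\rho$ sites. By the Cauchy--Schwarz
inequality and Eq.~(\ref{range}),
\begin{equation}
\E\sum_x\nu(x)\le C\,(M^{59}\ln M)^{1/2}\le\tau/8 .
\end{equation}
This bounds the mean number of times $n<n_*$ with $0<A_n\le8M$. By
Eq.~(\ref{weak}), the mean number with $A_n>8M$ is also at most $\tau/8$.
Therefore $n_*\Prob(A_{n_*}>0)\le\tau/4$, and the activity survives with
probability at most $1/2$, as claimed.

\emph{The third case is $U\subset\Lambda$ and $D>M^8$.} We first spread out the
large energies, and then remove the active sites one at a time by pumping empty
room towards them.

Put $b=1/2-w/4$ and $\zeta=M^{-69}$. For $M^5$ steps let every active site
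discharge to its successor on the cycle, with $\alpha\in[b-\zeta,b]$. Each
relaxation has this form with probability at least $\zeta/4$. The number of
active sites stays at most $M(M^5+1)\le K$, where $K=2M^6$.

Let $\Gamma=1/(1-b)\le2-2w/3$ and $u_n=[\epsilon_n-\Gamma]_+$. No energy exceeds
$V$, because $D>0$. An active site thus keeps at most
$(1-b)(\Gamma+u_n)+\zeta V$. So does a stable site, since $(1-b)\Gamma=1$. Every
site sends at most $b(\Gamma+u_n)$. Numbering the sites along the cycle, we have
\begin{equation}
u_{n+1}(x)\le(1-b)\,u_n(x)+b\,u_n(x-1)+\zeta V .
\end{equation}
Initially $\sum_xu_0(x)\le M$. The cycle is longer than $M^5$, and the binomial
probabilities for $n$ trials with $1/4\le b\le1/2$ are at most $C/\sqrt n$. After
$M^5$ steps, therefore, $u\le CM^{-3/2}+M^{-2}\le w/3$. All energies are now at
most $2-w/3$.

Define $z=1-\epsilon$ on stable sites and $z=2-\epsilon$ on active sites, so that
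$0\le z\le1$. Parametrize the ratio used by an active site as
\begin{equation}
\alpha=\frac12+\left(\frac12-\gamma\right)\frac{z}{2-z}.
\end{equation}
The site then sends $1-\gamma z$ and keeps $1-(1-\gamma)z$. We shall always
require $\gamma\in W_{\rm f}$ or $\gamma\in W_{\rm b}$. The corresponding values
of $\alpha$ lie in the allowed window. Either requirement, together with a
prescribed direction, has probability at least $z/64$.

We shall also ensure that no site receives two discharges in one step. A site
that receives nothing is then stable after the step. A site that receives
$1-\gamma z$ has energy at most $2-z/4$. Hence the number of active sites never
increases, and after $n$ further steps all of them have $z\ge(w/3)4^{-n}$.
Moreover, when an active site that receives nothing activates a stable
neighbour, the effect on $z$ is simply to move the fraction $\gamma$ from the
first site to the second.

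Divide the cycle, whose length is even, into fixed pairs of consecutive sites.
Call a pair live if it contains an active site. There are at most $K$ live pairs,
and each contributes at most $1$ to $D$. The rest of the cycle consists of at
most $K$ arcs of stable sites. On one of these arcs,
\begin{equation}
\sum_xz(x)\ge\frac{D-K}{K}>16M\ge\frac4\kappa .
\label{arc}
\end{equation}
Label this arc $1,\dots,k$, and the live pair preceding it $-1,0$.

Unless otherwise stated, let each active site discharge to the other site of its
pair, with $\gamma\in W_{\rm f}$. After at most one such step, either the number
of active sites has dropped or site $0$ is active. In the latter case let site
$0$ discharge to site $1$, with $\gamma\in W_{\rm f}$. This does not lower the sum
in Eq.~(\ref{arc}) if site $1$ is activated. Let the resulting walker make round
trips along the arc, with $\gamma\in W_{\rm f}$ forward and $\gamma\in W_{\rm b}$
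backward. All other activity remains inside the live pairs, so no site receives
two discharges.

As long as the walker survives, the variables $z$ on the arc follow the dynamics
of Eq.~(\ref{pump}) with $B=1$. By Eq.~(\ref{arc}), it cannot survive
$\lceil6k/\kappa\rceil$ round trips. The number of active sites therefore drops
within $CMV^2\le CM^{125}$ steps. As soon as it drops, we identify the live pairs
again and repeat the construction, with $D$ unchanged.

After at most $K$ repetitions, and so after at most $\ell=CM^{131}$ steps, $U$ is
stable. The probability of all the prescribed choices is at least
\begin{equation}
\left(\frac\zeta4\right)^{KM^5}\prod_{n\le\ell}
\left(\frac{w\,4^{-n}}{192}\right)^{K}\ \ge\ \exp(-CM^{268}).
\end{equation}
This settles the third case, and completes the proofs of Eqs.~(\ref{die}) and
(\ref{main}).

\medskip

Several questions remain open. The exponent $1/300$ has not been optimized, and
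the simulations of Ref.~\cite{ms} suggest that the branch number really grows as
a power of $L$. We have not proved this, nor that all $w>0$ belong to the class
of the two-state sandpile. In particular, we do not show that the order
parameter of Ref.~\cite{ms}, which is normalized by such a power, is positive.
We have also not determined the activation probability $q$. Finally,
Eq.~(\ref{long}) concerns smooth initial states, and for $\delta\le1/2$ only the
first avalanche. Equations~(\ref{main}), (\ref{short}) and (\ref{size}) have no
such restriction.

In summary, the branch number of the energy activation model diverges with the
system size for any nonzero width of the discharge window and any input energy.
A linear phase exists only at $w=0$. Weak noise needs a number of steps
exponential in $w^{-3}$ to disrupt a walk in a smooth background, so finite
systems show an apparent threshold that vanishes only as $(\ln L)^{-1/3}$.
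Throughout this crossover the number of relaxations per input stays of order
$L^2$.

\end{document}
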